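\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{remark}{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{The percolation two-point function is largest at nearest neighbours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau_p(x)$ be the probability that the origin is connected to $x$ in Bernoulli-$p$ bond percolation on $\Z^d$. A folklore conjecture states that $\tau_p(x)$ decreases as any coordinate of $x$ moves away from zero. We prove the first step of this conjecture in every dimension and at every density, including the critical one: if $p\in(0,1)$ and $x$ is neither the origin nor one of its neighbours, then $\tau_p(x)<\tau_p(e_1)$. In two dimensions we also prove monotonicity at all distances and all densities for pairs of points on the boundary of a half-plane or a strip.
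\end{abstract}

\section{Introduction}

Given a graph and a parameter $p\in[0,1]$, \textbf{Bernoulli bond percolation} declares each edge \textbf{open} with probability $p$ and \textbf{closed} otherwise, independently of all other edges. The components of the open subgraph are called \textbf{clusters}, and we write $x\lr y$ when $x$ and $y$ lie in the same cluster. On the hypercubic lattice $\Z^d$, with standard basis $e_1,\dots,e_d$, the \textbf{two-point function} is $\tau_p(x)=\P_p(0\lr x)$. We refer to \cite{Grimmett} for background.

It is natural to expect that distant points are harder to connect than nearby ones. For the Ising model this is a theorem of Messager and Miracle-Sol\'e \cite{MMS}. For percolation it is a folklore conjecture, recorded for example in \cite[Conjecture 1]{KR}, whose first-passage analogue goes back to Hammersley and Welsh \cite{HW}.

\begin{conjecture}[Monotonicity conjecture]\label{conj}
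Let $d\geq2$ and $p\in(0,1)$. If $x,y\in\Z^d$ satisfy $0\leq x_i\leq y_i$ for every $i$, then $\tau_p(x)\geq\tau_p(y)$.
\end{conjecture}

De Lima, Procacci and Sanchis \cite{LPS} proved this for points on a coordinate axis when $p$ is small. K\"onig and Richthammer \cite{KR} conjectured more generally that $\P_p((o,0)\lr(v,n))$ is non-increasing in $n\geq0$ on $G\times\Z$ for every finite graph $G$. They proved this for $n$ larger than a constant depending on $G$, and for all $n$ when $G$ is a cycle of length at most four. Both conjectures would follow from Kasteleyn's bunkbed conjecture. That conjecture holds for each finite graph when $p$ is close enough to $1$, by a theorem of Hutchcroft, Kent and Nizi\'c-Nikolac \cite{HKN}, but Gladkov, Pak and Zimin \cite{GPZ}, building on work of Hollom \cite{Hollom}, showed that it is false in general. Campos and de Lima \cite{CL} have recently constructed transitive graphs in which a vertex is more likely to be connected to a point at distance two than to one of its neighbours, and they note that the problem on $\Z^2$ is still open along the axis. As far as we know, even the inequality $\tau_p(e_1)\geq\tau_p(2e_1)$ has not been established for all $p$ in any dimension $d\geq2$.

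Our main result locates the maximum of the two-point function away from the origin. It proves Conjecture~\ref{conj}, with no restriction on $d$, $p$ or $y$, whenever $x$ is a neighbour of the origin.

\begin{theorem}\label{thm:main}
Let $d\geq1$ and $p\in(0,1)$. Then $\tau_p(e_1)-\tau_p(x)\geq p(1-p)^{4d}$ for every $x\in\Z^d$ with $\|x\|_1\geq2$.
\end{theorem}

Our second result covers all distances, for points on the boundary of a planar domain. It proves the conjecture of K\"onig and Richthammer when $G$ is a path of any length and $o,v$ are among its endpoints.

\begin{theorem}\label{thm:planar}
Let $p\in(0,1)$.
\begin{enumerate}
\item On the half-plane $\Z\times\{0,1,2,\dots\}$, the probability $\P_p((0,0)\lr(n,0))$ is strictly decreasing in $n\geq0$.
\item On the strip $\Z\times\{0,\dots,L\}$ with $L\geq1$, both $\P_p((0,0)\lr(n,0))$ and $\P_p((0,0)\lr(n,L))$ are strictly decreasing in $n\geq0$.
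\end{enumerate}
\end{theorem}

Results in the spirit of Theorem~\ref{thm:planar} were proved for the one-dimensional contact process by Gray \cite{Gray}, for planar oriented percolation by Andjel and Sued \cite{AS}, and for first-passage percolation on the half-plane by Alm and Wierman \cite{AW}. We do not prove Conjecture~\ref{conj} in full. For instance, we cannot show that $\tau_p(2e_1)\geq\tau_p(3e_1)$ on $\Z^d$ for every $p$.

Both proofs resemble in outline that of \cite{HKN}, which uses a mirroring argument of Linusson \cite{Linusson}. One does not estimate the two connection probabilities separately. Instead one finds a measure-preserving rearrangement that cancels most of their difference exactly, and then shows that what survives is positive. In \cite{HKN} the surviving terms are controlled by taking $p$ close to $1$. For Theorem~\ref{thm:main} we carry out the rearrangement \emph{gradually}, and follow the expected number of clusters as we do so. The surviving term is then a sum of squares at every $p$. The convexity behind this is the graphic case of a fact about matroid rank functions that Dughmi, Roughgarden and Yan \cite{DRY} used in auction theory. The closest earlier argument in percolation is that of van Hintum and Lammers \cite{vHL} for the bunkbed conjecture on complete graphs, later extended by Richthammer \cite{Richthammer}. It uses the same logarithmic edge weights as we do, and amounts to rearranging the edges at a single vertex of the base graph. For Theorem~\ref{thm:planar} the surviving terms are compared using the conditional correlation inequalities of van den Berg, H\"aggstr\"om and Kahn \cite{BHK}.

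\subsection{Analysis of an example}

The following example, which is the building block of the construction in \cite{CL}, shows that Theorem~\ref{thm:main} cannot be proved by an argument that uses nothing more than the adjacency of $0$ and $e_1$. Consider the complete bipartite graph $K_{2,m}$, with sides $\{a,b\}$ and $\{c_1,\dots,c_m\}$, and let $p=1-q\in(0,1)$. The $m$ paths of length two from $a$ to $b$ are independent, so that
\[
\P_p(a\lr b)=1-(1-p^2)^m\longrightarrow1\qquad\text{as }m\to\infty.
\]
When $a$ and $b$ are connected, the vertex $c_j$ joins their cluster unless both of its edges are closed. It follows that
\[
\P_p(a\lr c_1)\longrightarrow1-q^2\qquad\text{and}\qquad\P_p(c_1\lr c_2)\longrightarrow(1-q^2)^2.
\]
Thus, for large $m$, the non-adjacent pair $\{a,b\}$ is better connected than every edge, even though the graph is edge-transitive.

The picture changes if we move all the edges together. Exchange the labels of $a$ and $c_1$. The edge $\{b,c_1\}$ is carried to the favourable pair $\{a,b\}$, and its connection probability rises by about $q^2$. At the same time the $m-1$ edges $\{a,c_j\}$ with $j\geq2$ are carried to the pairs $\{c_1,c_j\}$, and each loses about $q^2(1-q^2)$. For large $m$ the total change is negative.

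We will see that this always happens: on any finite graph, no relabelling of the vertices increases the sum of the connection probabilities over the edges. What is special about $\Z^d$ is that all the edges in direction $e_1$ can be replaced by edges in direction $x$ in such a way that every component of the new graph is again a copy of $\Z^d$. The inequality for the sum then becomes a pointwise inequality.

\section{Proof of the main result}

We deduce Theorem~\ref{thm:main} from a statement about all finite-range translation-invariant models. A \textbf{kernel} is a finitely supported function $J:\Z^d\to[0,\infty)$ with $J(0)=0$ and $J(-x)=J(x)$, and we put $|J|=\sum_xJ(x)$. Let $\P_J$ be the law under which each pair $\{y,z\}$ of distinct vertices is an open edge with probability $1-e^{-J(z-y)}$, independently, and let $\tau_J(x)=\P_J(0\lr x)$. If $A$ is a $d\times d$ integer matrix with $\det A\neq0$, we define a kernel $J_A$ by setting $J_A(Ax)=J(x)$ for $x\in\Z^d$ and $J_A=0$ outside $A\Z^d$. Note that $|J_A|=|J|$.

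\begin{theorem}\label{thm:general}
For every kernel $J$ and every $d\times d$ integer matrix $A$ with $\det A\neq0$,
\begin{equation}\label{eq:general}
\sum_{x\in\Z^d}J(x)\bigl[\tau_J(x)-\tau_J(Ax)\bigr]\geq\frac12e^{-2|J|}\sum_{x\in\Z^d}\bigl(J(x)-J_A(x)\bigr)^2.
\end{equation}
\end{theorem}

We will obtain the left side of \eqref{eq:general} as the linear term in an expansion of the number of clusters. Write $C(0)$ for the cluster of the origin and let
\[
\kappa(J)=\E_J\bigl[1/|C(0)|\bigr],
\]
with $1/\infty=0$, be the \textbf{cluster density}. Our first lemma is the exact cancellation that plays the role of \cite[Lemma 1]{HKN}.

\begin{lemma}[Rearrangement]\label{lem:rearrangement}
We have $\kappa(J_A)=\kappa(J)$.
\end{lemma}

\begin{proof}
Under $\P_{J_A}$, almost surely no open edge joins $A\Z^d$ to its complement. The map $x\mapsto Ax$ is a bijection from $\Z^d$ to $A\Z^d$, and the pair $\{Ay,Az\}$ is open under $\P_{J_A}$ with the same probability as $\{y,z\}$ is under $\P_J$. Hence $|C(0)|$ has the same law under the two measures.
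\end{proof}

We next show that the remainder in the expansion is positive. Let $V$ be a finite set and let $\binom V2$ be the set of unordered pairs of distinct elements of $V$. For a vector of \textbf{intensities} $\lambda\in[0,\infty)^{\binom V2}$, let $\P_\lambda$ be the law of the random set of edges $\omega\subseteq\binom V2$ that contains each pair $e$ with probability $1-e^{-\lambda_e}$, independently. Let $k(\omega)$ be the number of clusters of $(V,\omega)$, counting isolated vertices, and put
\[
F(\lambda)=\E_\lambda[k(\omega)],\qquad\tau_\lambda(e)=\P_\lambda(\text{the endpoints of $e$ are connected}).
\]

\begin{lemma}[Sum of squares]\label{lem:squares}
Let $\lambda$ and $\mu$ be vectors of intensities on $V$, and suppose that $\sum_{e\ni y}\lambda_e\leq M$ and $\sum_{e\ni y}\mu_e\leq M$ for every $y\in V$. Then
\begin{equation}\label{eq:squares}
\sum_e(\lambda_e-\mu_e)\bigl(\tau_\lambda(e)-1\bigr)\geq F(\lambda)-F(\mu)+\frac12e^{-2M}\sum_e(\lambda_e-\mu_e)^2.
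\end{equation}
\end{lemma}

\begin{proof}
For a function $g$ of the configuration, let $D_eg(\omega)=g(\omega\cup\{e\})-g(\omega)$. This vanishes when $e$ is open, and the derivative of $1-e^{-\lambda_e}$ in $\lambda_e$ is the probability that $e$ is closed. Therefore
\begin{equation}\label{eq:derivative}
\frac{\partial}{\partial\lambda_e}\E_\lambda[g]=\E_\lambda[D_eg].
\end{equation}
Opening $e$ reduces $k$ by one if the endpoints of $e$ lie in different clusters, and leaves $k$ unchanged otherwise. Thus
\[
D_ek(\omega)=-\one[\text{the endpoints of $e$ are not connected in }\omega].
\]
It follows that $D_fD_ek(\omega)$ is the indicator that the endpoints of $e$ are connected in $\omega\cup\{f\}$ but not in $\omega$. Equivalently,
\begin{equation}\label{eq:second}
D_fD_ek(\omega)=\one[\text{$e$ and $f$ join the same pair of distinct clusters of }\omega].
\end{equation}
This formula is also valid when $e=f$.

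Let $\nu=\mu-\lambda$ and $G(s)=F(\lambda+s\nu)$ for $s\in[0,1]$. For disjoint sets $C,C'\subseteq V$, let $\nu(C,C')$ be the sum of $\nu_e$ over the pairs $e$ with one endpoint in each set. By \eqref{eq:derivative} and \eqref{eq:second},
\begin{equation}\label{eq:hessian}
G'(0)=\sum_e\nu_e\bigl(\tau_\lambda(e)-1\bigr)\qquad\text{and}\qquad
G''(s)=\E_{\lambda+s\nu}\Biggl[\sum_{\{C,C'\}}\nu(C,C')^2\Biggr],
\end{equation}
where the last sum is over unordered pairs of distinct clusters of $\omega$.

To bound $G''$ from below, we keep only the terms in which both clusters are single vertices. The vector $\lambda+s\nu$ is a convex combination of $\lambda$ and $\mu$, so its total intensity at each vertex is at most $M$. Any two given vertices are therefore both isolated with probability at least $e^{-2M}$, and
\[
G''(s)\geq e^{-2M}\sum_e\nu_e^2\qquad\text{for every }s\in[0,1].
\]
Substituting this into Taylor's formula $G(1)=G(0)+G'(0)+\int_0^1(1-s)G''(s)\,ds$ gives \eqref{eq:squares}.
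\end{proof}

It remains to check that boundary effects are negligible when Lemma~\ref{lem:squares} is applied in a large box. Let $\Lambda_n=\{-n,\dots,n\}^d$. For a kernel $J$, let $F_n(J)$ be the expected number of clusters of the configuration restricted to $\Lambda_n$, and let $\tau_{J,n}(y,z)$ be the probability that $y$ and $z$ are connected inside $\Lambda_n$.

\begin{lemma}\label{lem:boxes}
For every kernel $J$ and every $x\in\Z^d$,
\[
\lim_{n\to\infty}\frac{F_n(J)}{|\Lambda_n|}=\kappa(J)\qquad\text{and}\qquad
\lim_{n\to\infty}\frac1{|\Lambda_n|}\sum_{y\,:\,y,\,y+x\in\Lambda_n}\tau_{J,n}(y,y+x)=\tau_J(x).
\]
\end{lemma}

\begin{proof}
Let $C_n(y)$ be the cluster of $y$ inside $\Lambda_n$, so that $F_n(J)=\sum_{y\in\Lambda_n}\E_J[1/|C_n(y)|]$. Fix $r\geq\|x\|_\infty$. If $y\in\Lambda_{n-r}$ then $y+\Lambda_r\subseteq\Lambda_n$, and translation invariance gives
\[
\kappa(J)\leq\E_J\bigl[1/|C_n(y)|\bigr]\leq\E_J\bigl[1/|C_r(0)|\bigr],\qquad
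\tau_{J,r}(0,x)\leq\tau_{J,n}(y,y+x)\leq\tau_J(x).
\]
The terms with $y\notin\Lambda_{n-r}$ lie in $[0,1]$, and they form a vanishing proportion of all terms as $n\to\infty$. Since $C_r(0)$ increases to $C(0)$ as $r\to\infty$, we have $\E_J[1/|C_r(0)|]\to\kappa(J)$ and $\tau_{J,r}(0,x)\to\tau_J(x)$. The claim follows by letting $n\to\infty$ and then $r\to\infty$.
\end{proof}

The three lemmas now combine to give Theorem~\ref{thm:general}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Lemma~\ref{lem:squares} with $V=\Lambda_n$, $\lambda_{\{y,z\}}=J(z-y)$, $\mu_{\{y,z\}}=J_A(z-y)$ and $M=|J|=|J_A|$. Each unordered pair can be written as $\{y,y+x\}$ in exactly two ways, and only finitely many values of $x$ contribute. Dividing \eqref{eq:squares} by $|\Lambda_n|$ and using Lemma~\ref{lem:boxes}, we obtain in the limit
\[
\frac12\sum_x\bigl(J(x)-J_A(x)\bigr)\bigl(\tau_J(x)-1\bigr)\geq\kappa(J)-\kappa(J_A)+\frac14e^{-2|J|}\sum_x\bigl(J(x)-J_A(x)\bigr)^2.
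\]
The two cluster densities cancel by Lemma~\ref{lem:rearrangement}, and the term $-1$ on the left contributes nothing because $|J|=|J_A|$. Finally, $\sum_xJ_A(x)\tau_J(x)=\sum_xJ(x)\tau_J(Ax)$, and \eqref{eq:general} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We allow the edges in direction $e_i$ to have their own parameter $p_i\in(0,1)$. This is the model $\P_J$ in which $J(\pm e_i)=\beta_i:=-\log(1-p_i)$ and $J$ vanishes elsewhere. Here $e^{-2|J|}=\prod_i(1-p_i)^4$.

Suppose that $x_1\neq0$ and $x\neq\pm e_1$. Define $A$ by $Ae_1=x$ and $Ae_i=e_i$ for $i\geq2$, so that $\det A=x_1\neq0$. The left side of \eqref{eq:general} is $2\beta_1(\tau_J(e_1)-\tau_J(x))$. The function $J-J_A$ equals $\beta_1$ at $\pm e_1$, equals $-\beta_1$ at $\pm x$, and vanishes elsewhere, so the sum on the right side is $4\beta_1^2$. Hence
\begin{equation}\label{eq:anisotropic}
\tau_J(e_1)-\tau_J(x)\geq\beta_1\prod_{i=1}^d(1-p_i)^4\geq p_1\prod_{i=1}^d(1-p_i)^4.
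\end{equation}
When all the $p_i$ equal $p$, the two-point function is invariant under permutations of the coordinates. Every $x$ with $\|x\|_1\geq2$ can be permuted so that $x_1\neq0$, and the theorem follows from \eqref{eq:anisotropic}.
\end{proof}

\begin{remark}
Other choices of $A$ give further inequalities. In the anisotropic model with $p_1>p_2$, the matrix that exchanges $e_1$ and $e_2$ gives $\tau_J(e_1)-\tau_J(e_2)\geq(\beta_1-\beta_2)\prod_i(1-p_i)^4>0$. This answers the nearest-neighbour case, for all parameters, of a question that Couto, de Lima and Sanchis \cite{CLS} studied in the highly supercritical regime. On the triangular lattice, identified with the Eisenstein integers, taking $A$ to be multiplication by $x\neq0$ shows that the two-point function is again largest at nearest neighbours.
\end{remark}

\begin{remark}
If $\pi$ is a permutation of a finite set $V$ and $\mu_{\pi(e)}=\lambda_e$, then $F(\mu)=F(\lambda)$, and Lemma~\ref{lem:squares} gives
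\begin{equation}\label{eq:relabel}
\sum_e\lambda_e\tau_\lambda(e)\geq\sum_e\lambda_e\tau_\lambda(\pi(e)).
\end{equation}
This is the general fact announced in the example. Applied to a bunkbed graph $G\times K_2$, with $\pi$ the mirroring of the two layers over a set $S$ of vertices of $G$, it shows that the bunkbed inequality holds on average across every cut:
\[
\sum_{u\in S,\ v\notin S}\lambda_{\{u,v\}}\Bigl[\P\bigl((u,0)\lr(v,0)\bigr)-\P\bigl((u,0)\lr(v,1)\bigr)\Bigr]\geq0.
\]
When $S$ is a single vertex this is the inequality underlying \cite{vHL} and \cite[Theorem 1]{Richthammer}. The limitation of the method is also visible in \eqref{eq:relabel}: only pairs that are edges of the graph can appear on the larger side.
\end{remark}

\section{Proof of the planar result}

Theorem~\ref{thm:planar} will follow from an inequality for four boundary points of an arbitrary plane graph. Let $G$ be a finite connected plane graph whose edges are open independently, with probabilities in $(0,1)$. Let $w_1,w_2,w_3,w_4$ be distinct vertices appearing in this cyclic order, in either orientation, around the outer face. The clusters induce a partition of these four vertices, which we record by their indices. For example, $12|3|4$ is the event that $w_1\lr w_2$ and that no other two of the four vertices are connected. The event $13|24$ is impossible by planarity.

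We use the following theorem of van den Berg, H\"aggstr\"om and Kahn \cite[Theorems 1.3 and 1.4]{BHK}. Consider independent bond percolation on a finite graph, conditioned on the event that two distinct vertices $s$ and $t$ are not connected. Then any two increasing functions of the cluster of $s$ are non-negatively correlated, while an increasing function of the cluster of $s$ and an increasing function of the cluster of $t$ are non-positively correlated.

\begin{lemma}\label{lem:four}
We have $\P(12|3|4)\,\P(34|1|2)\geq\P(13|2|4)\,\P(24|1|3)$.
\end{lemma}

\begin{proof}
Place a new vertex $\infty$ in the outer face, and join it to $w_1,\dots,w_4$ by four non-crossing edges that are always open. We call these edges \emph{spokes}. They cut the outer face into four faces $f_{12},f_{23},f_{34},f_{41}$, where $f_{ij}$ lies between the spokes at $w_i$ and $w_j$. Declare a dual edge to be open when the edge that it crosses is closed. This defines an independent bond percolation on the dual graph, whose connections we denote by $\lr^*$.

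By planar duality, two faces are connected in the dual if and only if no open cycle separates them. A cycle that avoids $\infty$ does not separate any two of the four faces $f_{ij}$. An open cycle through $\infty$ consists of two spokes and an open path of $G$ between the corresponding vertices, and the two spokes determine which of the four faces it separates.

Set $s=f_{12}$ and $t=f_{34}$. Let $I_i$ be the event that $w_i$ is connected in $G$ to none of the other three marked vertices. Let $N$ be the event that $w_2$ or $w_3$ is connected in $G$ to $w_1$ or $w_4$. The preceding paragraph shows that $N$ is the complement of $\{s\lr^*t\}$, and that
\[
I_1=\{s\lr^*f_{41}\},\qquad I_2=\{s\lr^*f_{23}\},\qquad I_3=\{t\lr^*f_{23}\},\qquad I_4=\{t\lr^*f_{41}\}.
\]
Thus $I_1,I_2$ are increasing in the dual cluster of $s$, and $I_3,I_4$ are increasing in the dual cluster of $t$. Writing $a_i=\P(I_i\mid N)$, the theorem quoted above gives
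\[
\P(I_1\cap I_2\mid N)\,\P(I_3\cap I_4\mid N)\geq a_1a_2a_3a_4\geq\P(I_1\cap I_3\mid N)\,\P(I_2\cap I_4\mid N).
\]
On the event $N$ at least two marked vertices are connected. The intersections of $N$ with $I_1\cap I_2$, $I_3\cap I_4$, $I_1\cap I_3$ and $I_2\cap I_4$ are therefore the events $34|1|2$, $12|3|4$, $24|1|3$ and $13|2|4$ respectively. The claim follows.
\end{proof}

\begin{lemma}[Mirroring]\label{lem:mirror}
Suppose that $G$ has an automorphism that preserves the edge probabilities, exchanges $w_1$ with $w_4$, and exchanges $w_2$ with $w_3$. Then
\[
\P(w_2\lr w_1)-\P(w_2\lr w_4)\geq\P(12|34).
\]
\end{lemma}

\begin{proof}
The partitions in which $w_2$ is connected to both $w_1$ and $w_4$ contribute equally to the two probabilities. Removing them, we find that the difference equals
\[
\bigl[\P(123|4)-\P(234|1)\bigr]+\bigl[\P(12|3|4)-\P(24|1|3)\bigr]+\bigl[\P(12|34)-\P(13|24)\bigr].
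\]
The automorphism exchanges the two events in the first bracket, so this bracket vanishes. It also shows that $\P(12|3|4)=\P(34|1|2)$ and $\P(13|2|4)=\P(24|1|3)$. Lemma~\ref{lem:four} therefore reads $\P(12|3|4)^2\geq\P(24|1|3)^2$, and the second bracket is non-negative. The third bracket equals $\P(12|34)$ by planarity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
Let $j=0$ in the case of the half-plane, and let $j\in\{0,L\}$ in the case of the strip. We must show that
\begin{equation}\label{eq:goal}
\P_p\bigl((0,0)\lr(n,j)\bigr)>\P_p\bigl((0,0)\lr(n+1,j)\bigr)\qquad\text{for every }n\geq0.
\end{equation}
If $(n,j)=(0,0)$, the left side is $1$ and the right side is smaller, since the origin is isolated with positive probability. We may therefore assume that $(n,j)\neq(0,0)$.

For $m\geq1$ let $R_m=\{-m,\dots,2n+1+m\}\times\{0,\dots,h\}$, where $h=m$ for the half-plane and $h=L$ for the strip. The vertices
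\[
w_1=(n,j),\qquad w_2=(0,0),\qquad w_3=(2n+1,0),\qquad w_4=(n+1,j)
\]
are distinct and appear in this cyclic order around the outer face of $R_m$. The reflection $(a,b)\mapsto(2n+1-a,b)$ is an automorphism of $R_m$ that exchanges $w_1$ with $w_4$ and $w_2$ with $w_3$, so Lemma~\ref{lem:mirror} applies.

Fix a shortest path from $w_2$ to $w_1$. It lies in the columns $0,\dots,n$, so it is disjoint from its reflection. The event $12|34$ occurs if both paths are open and every other edge touching them is closed. This has probability at least some $c=c(n,j,p)>0$ that does not depend on $m$. Hence
\[
\P_p(w_2\lr w_1\text{ in }R_m)-\P_p(w_2\lr w_4\text{ in }R_m)\geq c\qquad\text{for every }m\geq1.
\]
The rectangles $R_m$ increase to the whole domain, and \eqref{eq:goal} follows by letting $m\to\infty$.
\end{proof}

\end{document}
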